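\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\ee}{\mathrm e}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign changes in almost all short intervals]
{Sign changes of Fourier coefficients of half integral weight in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fourier coefficients of a half-integral weight Hecke eigenform change sign at squarefree integers in almost all intervals of length $x^{1/3+\vep}$. Along any arithmetic progression where they are not all zero, they change sign in almost all intervals of length $(\log x)^{209}$. For forms attached to elliptic curves, the last length may tend to infinity arbitrarily slowly.
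\end{abstract}

\subjclass[2020]{11F30, 11F37}
\keywords{Half-integral weight, sign changes, short intervals, Voronoi formula}
\maketitle

\section{Introduction}

Matom\"aki and Radziwi\l\l\ \cite{MR2} proved that a real multiplicative function changes sign in almost all intervals $(x,x+h]$ as soon as $h\to\infty$, provided that it takes a negative value and is nonzero on a set of positive density. This covers the non-lacunary Hecke eigenforms of integral weight. In half-integral weight the coefficients are not multiplicative, and our aim is to find how much of this theorem survives.

Let $\ell,N\ge1$ and let
\[
\f(z)=\sum_{n\ge1}\lambda_\f(n)n^{\ell/2-1/4}\ee(nz),\qquad \ee(z)=\ee^{2\pi\ic z},
\]
be a nonzero cusp form of weight $\ell+\frac12$ for $\Gamma_0(4N)$, with real character and real coefficients. We assume throughout that $\f$ is an eigenform of $\mathsf T(p^2)$ for all $p\nmid2N$. If $\ell=1$, we also assume that it is orthogonal to the unary theta series.

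For $\mathcal N\subset\mathbb N$, the sequence $\{\lambda_\f(n)\}_{n\in\mathcal N}$ changes sign in an interval if it has both a positive and a negative term there. Put
\[
\cE_\f^{\mathcal N}(X,h):=\operatorname{meas}\big\{x\in[X,2X]:\ \{\lambda_\f(n)\}_{n\in\mathcal N}\text{ has no sign change in }(x,x+h]\big\}.
\]

Let $\flat$ denote the squarefree integers. For complete Hecke eigenforms of level $4$, Jiang, Lau, L\"u, Royer \& Wu \cite{JLLRW} obtained $\gg X^{2/9-\vep}$ sign changes along $\flat$ up to $X$, working with intervals of length $X^{7/9+\vep}$. Along certain arithmetic progressions of odd modulus they found a sign change in every interval $(x,x+c\sqrt x\,]$.

Lester \& Radziwi\l\l\ \cite{LR} raised the count to $X^{1-\vep}$, and to $\gg X$ under the Generalized Riemann Hypothesis. The unconditional bound was extended to general forms by J\"a\"asaari, Lester \& Saha \cite{JLS} and by Das \& Sarkar \cite{DS}. These three papers use very short intervals. However, they reach only a proportion $X^{-\vep}$ of the intervals, or a positive proportion under GRH. We know of no earlier result giving $\cE_\f^{\mathcal N}(X,X^\theta)=o(X)$ with $\theta<\frac12$.

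Our first theorem gives such a result at squarefree integers.

\begin{theorem}\label{thm1}
Suppose $\lambda_\f(n_0)\ne0$, and let $\mathcal N=\{n_0t:\ t\in\flat,\ (t,2Nn_0)=1\}$. For every $\theta>\frac13$ there is $\delta>0$ such that
\[
\cE_\f^{\mathcal N}(X,h)\ll_{\f,n_0,\theta}X^{1-\delta}\qquad(h\ge X^\theta).
\]
In particular, the same bound holds for $\cE_\f^\flat(X,h)$, unless $\lambda_\f$ vanishes identically on $\flat$.
\end{theorem}

The exception never occurs for the complete Hecke eigenforms of \cite{JLLRW}.

Next let $\mathcal A=\{n\in\mathbb N:\ n\equiv a\ (\mathrm{mod}\ Q)\}$, where $a$ and $Q\ge1$ are arbitrary. Here the intervals can be far shorter.

\begin{theorem}\label{thm2}
If $\lambda_\f$ does not vanish identically on $\mathcal A$, then
\[
\cE_\f^{\mathcal A}(X,h)\ll_{\f,Q}X(\log X)^{13}h^{-1/16}\qquad(2\le h\le X).
\]
Thus $\{\lambda_\f(n)\}_{n\in\mathcal A}$ changes sign in $(x,x+(\log x)^{209}]$ for almost all $x$.
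\end{theorem}

For forms attached to elliptic curves we reach the full range of \cite{MR2}. Tunnell's forms in the congruent number problem are examples.

\begin{theorem}\label{thm3}
Suppose that $\ell=1$, that the Hecke eigenvalues of $\f$ are rational, and that $\lambda_\f$ does not vanish identically on $\mathcal A$. Then $\cE_\f^{\mathcal A}(X,h)=o(X)$ whenever $h=h(X)\to\infty$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm1} uses only published results. Theorem~\ref{thm2} uses two recent preprints: the quadratic large sieve of Jiang, Lau \& Tang \cite{JLT}, and the zero-free half-plane $\Re s>\frac78$ for Dirichlet $L$-functions \cite{OA1}. With the Vinogradov--Korobov region in place of \cite{OA1}, the same proof gives $\cE_\f^{\mathcal A}(X,h)=o(X)$ for $h\ge\exp((\log X)^{2/3+\vep})$. Theorem~\ref{thm3} uses the even case of Goldfeld's conjecture, from the preprints \cite{OA2,BT}.
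\end{remark}

\begin{remark}
These results fall short of the two central problems in the subject. We do not prove the equidistribution of signs proposed by Bruinier \& Kohnen \cite{BK}. Nor do we remove GRH from the bound $\gg X$ of \cite{LR} for sign changes along $\flat$.
\end{remark}

\section{Methodologies}

As in \cite{MR1,LR}, we detect a sign change in an interval by the inequality $|\sum\lambda_\f(n)|<\sum|\lambda_\f(n)|$. In an interval of length $h$, the left side is usually about $\sqrt h$. The difficulty is to bound the right side from below in \emph{almost all} intervals. Moments of $\lambda_\f$ cannot do this, because they allow the large coefficients to cluster.

For Theorem~\ref{thm1} we twist short sums by the characters modulo a small prime $q$. Voronoi's formula expresses the mean square over these characters as a diagonal term of constant size, plus an off-diagonal term. The variance of the latter counts near-solutions of
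\[
\sqrt{n_1}-\sqrt{n_2}=\sqrt{n_3}-\sqrt{n_4}.
\]
Robert \& Sargos \cite{RS} bounded this count, and Ivi\'c \cite{Iv} used their bound for fourth moments of the divisor error term in short intervals. By itself the bound is slightly too large for us. But our solutions also satisfy $q\mid n_1-n_2\ne0$, so each occurs for only boundedly many $q$. Averaging over $q$ then supplies the missing saving. The same average controls the tail of the squarefree sieve. This occupies Sections~\ref{Svor}--\ref{S1}.

For Theorem~\ref{thm2}, the Hecke relation carries a sign change in an interval $I$ to one in $p^2I$. We show that these dilations spread any set of density $(\log X)^{-O(1)}$ over almost all intervals. The use of one short sum over primes is borrowed from \cite{MR2}.

For Theorem~\ref{thm3} we compare the dilations by $p^2$ and $p^4$. This shows that among many dilates of a typical interval, at most one is free of sign changes. The effect of a single dilation on signs was already used in \cite[Theorem~3]{LR}.

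\section{Background}

Fix $n_0$ with $\lambda_\f(n_0)\ne0$. For Theorems~\ref{thm2} and \ref{thm3} we take $n_0\in\mathcal A$, and for Theorem~\ref{thm1} we put $Q=1$. Let $\tau(n)$ be the divisor function. Fix a multiple $P$ of $8NQn_0$ which is divisible by so many small primes that
\begin{equation}\label{P}
\sum_{\substack{dk>1\\(dk,P)=1}}\frac{d\,\tau(k)\tau(d^2k)^2}{(d^2k)^2}\le\frac12,
\qquad
\sum_{\substack{s>1\\(s,P)=1}}\frac{\tau(s)^4}{s^2}\le\frac12 .
\end{equation}
All implied constants may depend on $\f$, $n_0$ and $P$.

Set $c(n)=\lambda_\f(n_0n)$ if $(n,P)=1$, and $c(n)=0$ otherwise. These are the normalized coefficients of a cusp form $\g$ of weight $\ell+\frac12$ with real character. Its level $L$ has the same prime factors as $P$, and $c(1)\ne0$. Let $b(m)$ be the normalized coefficients of
\[
\g^*(z):=(-\ic\sqrt L\,z)^{-\ell-1/2}\g\big(-1/(Lz)\big).
\]

Write $\chi_d=(\frac\cdot d)$. For $p\nmid P$ we have, by \cite{Sh},
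\begin{equation}\label{hecke}
c(p^2n)=\big(\omega_p-\varsigma(p)\chi_p(n)p^{-1/2}\big)c(n)-c(n/p^2).
\end{equation}
Here $\varsigma$ is a real character, and $\omega_p$ is the normalized eigenvalue of the Shimura lift of $\f$. By Deligne's theorem, $\omega_p\in[-2,2]$. The same relation holds for $b$, with another real character. In particular, $\g$ and $\g^*$ are orthogonal to the unary theta series. Also, if $(s,P)=1$ and $p^2\nmid m$ for all $p\mid s$, then
\begin{equation}\label{bs}
|b(s^2m)|\le\tau(s)^2|b(m)|.
\end{equation}

\begin{lemma}\label{basic}
Let $a(n)$ be the normalized coefficients of a nonzero cusp form of weight $\ell+\frac12$ for some $\Gamma_1(4M)$. Then
\[
\sum_{n\le y}|a(n)|^2\sim Cy
\]
with $C>0$. Moreover, for any interval $I\subset[1,y]$, any real $\alpha$ and any $v>0$,
\begin{equation}\label{wilton}
\int_{\mathbb R}\Big|\sum_{\substack{x<n\le x+v\\ n\in I}}a(n)\ee(n\alpha)\Big|^2\dd x\ll vy(\log2y)^2 .
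\end{equation}
If $a(n)$ is twisted by a primitive character modulo $d$, then \eqref{wilton} holds with an extra factor $d$.
\end{lemma}

\begin{proof}
The first assertion is the Rankin--Selberg theorem. Wilton's bound states that $\sum_{n\in I}a(n)\ee(n\beta)\ll y^{1/2}\log2y$ uniformly in $\beta$. Plancherel's formula then gives \eqref{wilton}. For the last assertion, expand the character into additive characters.
\end{proof}

\begin{lemma}\label{fourth}
For $y\ge2$ we have $\sum_{n\le y}\big(|c(n)|^4+|b(n)|^4\big)\ll y(\log y)^{11}$.
\end{lemma}

\begin{proof}
We treat $c$; the proof for $b$ is the same. Consider the orthogonal complement of the unary theta series in the space containing $\g$. On it the Shimura lifts are cuspidal and jointly injective. They intertwine $\mathsf T(p^2)$ with the Hecke operator at $p$, also when $p\mid L$ \cite{Sh,Ci}. For $p\mid L$, the normalized eigenvalues of that operator have modulus at most $1$. Hence, for squarefree $t$,
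\[
c(tm^2)\ll_\vep m^\vep\sum_i|c_i(t)|,
\]
where the $c_i$ come from a fixed basis of eigenforms. By Waldspurger's theorem (\cite{Wa}; see \cite[Appendix~2]{BHM} for this form), we have $|c_i(t)|^2\ll|L(\frac12,F_i\otimes(\frac t\cdot))|$ for fixed holomorphic newforms $F_i$. It remains to show, for such a form $F$, that
\begin{equation}\label{second}
\sumb_{y\le t<2y}\big|L\big(\tfrac12,F\otimes(\tfrac t\cdot)\big)\big|^2\ll y(\log2y)^{11}.
\end{equation}

Theorem~1.1 of \cite{JLT} states that
\begin{equation}\label{qls}
\sumb_{y\le t<2y}\Big|\sumb_{\substack{M\le m<2M\\2\nmid m}}a_m\Big(\frac tm\Big)\Big|^2\le25(y+M)\sum_m|a_m|^2 .
\end{equation}
Apply the approximate functional equation, whose length is $\asymp y$. Write its variable as $n_1ms^2$, with $n_1\mid L^\infty$, $(ms,L)=1$ and $m$ squarefree. Split $m$ into dyadic blocks, and separate the weight by Mellin inversion. By \eqref{qls} and Deligne's bound, each of the $O(\log2y)$ relevant blocks has $\ell^2$-norm in $t$
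\[
\ll \tau(n_1)n_1^{-1/2}\,\tau(s^2)s^{-1}\,y^{1/2}(\log2y)^{3/2}.
\]
Blocks with $n_1Ms^2>y$ decay rapidly. Since $\sum_{s\le y}\tau(s^2)/s\ll(\log2y)^3$, Minkowski's inequality gives \eqref{second}.
\end{proof}

\begin{remark}\label{HB}
With Heath-Brown's large sieve \cite{HB} in place of \eqref{qls}, the bound in Lemma~\ref{fourth} becomes $y^{1+\vep}$. This is all that Theorem~\ref{thm1} requires.
\end{remark}

Define $\rho(k)$ by
\[
\sum_k\rho(k)k^{-s}=\prod_{p\nmid P}(1-\omega_pp^{-s}+p^{-2s}),
\]
so that $|\rho(k)|\le\tau(k)$. From now on, a sum over pairs $d,k$ is restricted to squarefree $d$ and to $(d,k)=(dk,P)=1$.

\begin{lemma}\label{sieve}
For all $n\ge1$,
\[
\mu(n)^2c(n)=\sum_{n=(dk)^2n'}\varsigma(d)\rho(k)d^{-1/2}\chi_d(n')c(n').
\]
\end{lemma}

\begin{proof}
Fix a squarefree $t$, and form the Dirichlet series in $m$ of the right side at $n=tm^2$. It is $c(t)$ times an Euler product over $p\nmid P$. Put $z=p^{-s}$ and $\gamma=\varsigma(p)\chi_p(t)p^{-1/2}$. By \eqref{hecke}, the terms with $p\nmid d$ contribute
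\[
(1-\omega_pz+z^2)\cdot\frac{1-\gamma z}{1-\omega_pz+z^2}=1-\gamma z
\]
to the factor at $p$. The terms with $p\mid d$ contribute $\gamma z$. So every factor equals $1$.
\end{proof}

The last lemma is a case of \cite[Theorem~2]{RS}.

\begin{lemma}\label{RS}
The number of quadruples of integers $n_i\asymp M$ with
\[
|\sqrt{n_1}-\sqrt{n_2}-\sqrt{n_3}+\sqrt{n_4}|\le\Delta
\]
is $\ll_\vep M^\vep(M^2+\Delta M^{7/2})$.
\end{lemma}

\section{Voronoi formula for short twisted sums}\label{Svor}

In Sections~\ref{Svor}--\ref{S1} we fix $0<\vep\le\frac1{100}$, take $X$ large, and put
\[
\eta=\vep/100,\qquad H=X^{1/3+\vep},\qquad T=X/H,\qquad R=X^{\vep/2}.
\]
Implied constants may depend on $\vep$. The symbol $\cL$ denotes a factor $X^{o(1)}$, not always the same. The letter $q$ denotes a prime in $(R,2R]$, and $D=q\sqrt L$. Let $\Psi_q$ be the set of characters $\psi$ modulo $q$ with $\psi^2$ nonprincipal.

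Fix a nonzero smooth function $V\ge0$ supported in $[1,2]$. For $z\ge1$ we have
\begin{equation}\label{bessel}
J_{\ell-1/2}(z)=(2\pi z)^{-1/2}\sum_\pm\ee^{\pm\ic(z-\pi\ell/2)}\big(1+U_\pm(z)\big),\qquad U_\pm^{(j)}(z)\ll_jz^{-1-j}.
\end{equation}
Let $\phi_0$ be the Schwartz function with
\[
\int_{\mathbb R}\phi_0(v)\ee(\xi v)\dd v=\ic^\ell(2/\xi)^{1/2}V(\xi),
\]
the right side being zero outside $[1,2]$. Let $\phi$ be $\phi_0$ smoothly truncated to $|v|\le X^\eta$. The Schwartz seminorms of $\phi$ are bounded, and those of $\phi-\phi_0$ are $O_A(X^{-A})$. For a character $\chi$ define
\[
F_\chi(y):=T^{1/2}\sum_n\frac{c(n)\chi(n)}{n^{1/2}}\,\phi\Big(T\log\frac ny\Big).
\]
Let $F_\chi^\flat(y)$ be the same sum over squarefree $n$. Lemma~\ref{sieve} gives
\begin{equation}\label{Fb}
F^\flat_\psi(x)=\sum_{d,k}\frac{\varsigma(d)\rho(k)\psi(dk)^2}{d^{3/2}k}\,F_{\psi\chi_d}\Big(\frac x{(dk)^2}\Big).
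\end{equation}
For $x\le3X$, only terms with $dk\le2\sqrt X$ and $q\nmid dk$ occur. We write
\[
\mathrm r_d(m)=\sum_{d_1\mid(d,m)}d_1\mu(d/d_1)
\]
for the Ramanujan sum.

\begin{lemma}\label{vor}
Let $\psi\in\Psi_q$, let $d$ be squarefree and prime to $qP$, and let $(dD)^2\le y\le3X$. Then
\begin{align*}
F_{\psi\chi_d}(y)={}&u_\psi v_d\,\psi(d)^2\sum_m\frac{\overline\psi\chi_q(m)\,\mathrm r_d(m)b(m)}{(dm)^{1/2}}\,
V\Big(\frac{\sqrt{my}}{dDT}\Big)\ee\Big(\frac{2\sqrt{my}}{dD}\Big)\\
&+O\big(X^{3\eta}qd^{3/2}y^{-1/2}\big).
\end{align*}
Here $|u_\psi|=|v_d|=1$. The number $u_\psi$ is independent of $d$, and $v_d$ is independent of $\psi$.
\end{lemma}

\begin{proof}
Let $(j,L)=(a,j)=1$. For smooth $w$ of compact support in $(0,\infty)$, Voronoi's formula reads
\[
\sum_nc(n)\ee\Big(\frac{an}j\Big)w(n)=\epsilon_j\chi_j(a)\sum_mb(m)\ee\Big(-\frac{\overline{aL}m}j\Big)\widetilde w(m),
\]
where $|\epsilon_j|=1$, $\epsilon_j$ is independent of $a$, and
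\[
\widetilde w(m)=\frac{2\pi}{j\sqrt L}\int_0^\infty w(t)J_{\ell-1/2}\Big(\frac{4\pi\sqrt{mt}}{j\sqrt L}\Big)\dd t .
\]
This follows from the transformation law in \cite[\S5]{Sh}; compare \cite[\S3]{JLLRW} for level $4$.

Take $j=qd$ and expand the primitive character $\psi\chi_d$ into additive characters. The two factors $\chi_d(a)$ cancel. Writing $\mathrm g(\cdot)$ for Gauss sums, the Chinese remainder theorem gives
\[
\frac1{\mathrm g(\overline\psi\chi_d)}\sideset{}{^*}\sum_{a\,(\mathrm{mod}\,qd)}\overline\psi\chi_q(a)\,\ee\Big(-\frac{\overline{aL}m}{qd}\Big)
=\frac{\mathrm g(\psi\chi_q)\,\psi\chi_q(-Ld)}{\overline\psi(d)\chi_d(q)\,\mathrm g(\overline\psi)\mathrm g(\chi_d)}\;\overline\psi\chi_q(m)\,\mathrm r_d(m).
\]
Since $\psi$ and $\psi\chi_q$ are primitive, this is the arithmetic factor in the statement.

Now let $w(t)=(T/t)^{1/2}\phi(T\log(t/y))$ and $\xi=\sqrt{my}/(dDT)$. Insert \eqref{bessel} and substitute $t=y\ee^{v/T}$. The argument of the Bessel function becomes
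\[
4\pi T\xi\,\ee^{v/(2T)}=4\pi T\xi+2\pi\xi v+O(\xi v^2/T).
\]
The terms with $\xi>X^\eta$ are negligible, by repeated integration by parts. For the others,
\[
\widetilde w(m)=m^{-1/2}\Big\{V(\xi)\ee(2T\xi)+O\big((\xi^{3/2}+\xi^{-1/2})/T\big)\Big\}.
\]
We sum the errors using $|\mathrm r_d(m)|\le d$ and $\sum_{m\le M}|b(m)|\ll M$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm1}}\label{Sprep}

For functions $G_\psi$ indexed by $\Psi_q$, put
\[
\|G\|^2:=\frac1{q-1}\sum_{\psi\in\Psi_q}\int_X^{3X}|G_\psi(x)|^2\frac{\mathrm dx}x .
\]
By orthogonality, for any finitely supported sequence $a_n$,
\begin{equation}\label{orth}
\begin{aligned}
\frac1{q-1}\sum_{\psi\,(\mathrm{mod}\,q)}\Big|\sum_na_n\psi(n)\Big|^2
&=\sideset{}{^*}\sum_{a\,(\mathrm{mod}\,q)}\Big|\sum_{n\equiv a\,(\mathrm{mod}\,q)}a_n\Big|^2\\
&\le\frac1q\sum_{a\,(\mathrm{mod}\,q)}\Big|\sum_na_n\ee\Big(\frac{an}q\Big)\Big|^2 .
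\end{aligned}
\end{equation}
The next two lemmas truncate \eqref{Fb}.

\begin{lemma}\label{dtail}
For every $q$, the part of \eqref{Fb} with $d>X^\eta$ has norm $\ll\cL X^{-\eta/8}$.
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to prove
\begin{equation}\label{d34}
\big\|F_{\psi\chi_d}\big(x/(dk)^2\big)\big\|^2\ll\cL d^{3/4}.
\end{equation}
Let $H'=H/(dk)^2$, the effective length of this sum. By \eqref{orth}, Cauchy's inequality in each residue class, and Lemma~\ref{basic}, the left side of \eqref{d34} is $\ll1+H'/q$. So we may assume that $H'\ge qd^{3/4}$.

Lemma~\ref{vor} then applies with $y=x/(dk)^2$, and its error term is $O(X^{-1/7})$. The dual sum runs over $m\asymp M':=(d^2kDT)^2/X$. Open the Ramanujan sum, fix $d_1\mid d$, and remove $V$ by Mellin inversion. After \eqref{orth}, the variable $m$ lies in a single class modulo $d_1q$.

As a function of $\sqrt y$, the sum now has frequencies spaced by $\gg d_1q/(dD\sqrt{M'})$. The mean value theorem for exponential sums bounds the mean square by
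\begin{equation}\label{mv}
\ll\Big(1+\frac{d^2q}{d_1H'}\Big)\frac{d_1^2}{dM'}\sum_{\substack{m\asymp M'\\ d_1\mid m}}|b(m)|^2 .
\end{equation}
By Cauchy's inequality and Remark~\ref{HB}, the last sum is $\ll\cL M'd_1^{-1/2}$. Hence \eqref{mv} is
\[
\ll\cL\big(d^{1/2}+d^{3/2}q/H'\big)\ll\cL d^{3/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ktail}
For all but $O(\cL X^{7\eta})$ primes $q$, the part of \eqref{Fb} with $d\le X^\eta<k$ has norm $\ll\cL X^{-\eta^2}$.
\end{lemma}

\begin{proof}
Fix $d\le X^\eta$ and a dyadic range $K<k\le2K$, where $X^\eta\le K\le2\sqrt X$. Put
\[
\mathcal M(\chi,t)=\sum_{\substack{K<k\le2K\\(k,d)=1}}\rho(k)\chi(k)k^{-1-2\ic t}.
\]
Let $j$ be the least integer with $K^j\ge X^2$. Then $j\ll1$ and $K^j\le X^3$. Apply the hybrid large sieve \cite[Chapter~7]{IK} to $\mathcal M^j$ and to its derivative in $t$. Since $K^j\ge R^2X$, we obtain
\[
\sum_q\ \sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\,q)}\ \max_{|t|\le X}|\mathcal M(\chi,t)|^{2j}\ll\cL ,
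\]
where $\chi$ runs over primitive characters. For $\psi\in\Psi_q$ the character $\psi^2$ is primitive. Therefore
\begin{equation}\label{Msmall}
|\mathcal M(\psi^2,t)|\le K^{-\eta}\qquad(\psi\in\Psi_q,\ |t|\le X)
\end{equation}
for all but $O(\cL X^{6\eta})$ primes $q$. We discard these primes for every $d$ and $K$.

For the present $d$ and $K$, only the terms $n\asymp X/(dK)^2$ of $F_{\psi\chi_d}$ enter \eqref{Fb}. Let $\widetilde F_\psi$ be $F_{\psi\chi_d}$ restricted to this range of $n$. By \eqref{orth}, Lemma~\ref{basic}, partial summation and Minkowski's inequality,
\[
\frac1{q-1}\sum_\psi\int_0^\infty|\widetilde F_\psi(y)|^2\frac{\mathrm dy}y\ll d(\log X)^2 .
\]
Summation over $k$ multiplies the Mellin transform of $\widetilde F_\psi$ by $\mathcal M(\psi^2,t)$. That transform decays rapidly for $|t|>T$, so the range $|t|>X$ is negligible. By Plancherel's formula and \eqref{Msmall}, this part of \eqref{Fb} has norm $\ll d^{-1}K^{-\eta}\log X$. It remains to sum over $d$ and $K$.
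\end{proof}

\begin{proposition}\label{prop}
For all $x\in[X,3X]$ outside a set of measure $O(X^{1-\eta^2})$,
\[
\sumb_{|t-x|\le4X^\eta H}|c(t)|\gg H^{1/2}.
\]
\end{proposition}

\begin{proof}
For any $q$ and $\psi$, the left side is $\gg H^{1/2}|F_\psi^\flat(x)|$. So it suffices to find a prime $q$ such that
\begin{equation}\label{goal}
\frac1{q-1}\sum_{\psi\in\Psi_q}|F^\flat_\psi(x)|^2\gg1
\end{equation}
outside a set of the stated measure.

\emph{Step 1: passage to the dual sum.}
Apply Lemma~\ref{vor} to the terms of \eqref{Fb} with $d,k\le X^\eta$, and delete the $m$ with $|b(m)|>X^\eta$. Writing $r=d^2k$, we are left with $u_\psi G_\psi(x)$, where
\[
G_\psi(x)=\sum_{d,k\le X^\eta}\sum_m\alpha_{d,k}(m)\,\overline\psi(m)\psi(r)^2\,
V\Big(\frac{\sqrt{mx}}{rDT}\Big)\ee\Big(\frac{2\sqrt{mx}}{rD}\Big)
\]
and
\[
\alpha_{d,k}(m)=\frac{\varsigma(d)v_d\,\rho(k)\chi_q(m)\,\mathrm r_d(m)b(m)}{r\,m^{1/2}}\,\mathbf 1_{|b(m)|\le X^\eta}.
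\]
Here $m\asymp r^2M$, with $M:=R^2T^2/X=X^{1/3-\vep}$. We use this formula to define $G_\psi$ for every $\psi$ modulo $q$.

For fixed $d$ and $k$, the frequencies in $\sqrt x$ are spaced by much more than $X^{-1/2}$. So for each single $\psi$, the mean square of the sum over $m$ is
\[
\ll\sum_{m\asymp r^2M}|\alpha_{d,k}(m)|^2\ll\frac{\tau(k)^2}{(dk)^2}.
\]
Consequently
\begin{equation}\label{Gsingle}
\int_X^{3X}|G_\psi(x)|^2\frac{\mathrm dx}x\ll\cL .
\end{equation}
By Remark~\ref{HB}, the same argument bounds the norm of the deleted terms by $\cL X^{-\eta}$. With Lemmas~\ref{dtail} and \ref{ktail}, this gives
\begin{equation}\label{approx}
\|F^\flat_\psi-u_\psi G_\psi\|\ll\cL X^{-\eta^2}
\end{equation}
for all but $O(\cL X^{7\eta})$ primes $q$.

Group the terms of $G_\psi$ by the rational number $\nu=m/r^2$, and let
\[
\beta(\nu)=\sum_{d,k\le X^\eta}\alpha_{d,k}(r^2\nu),
\]
where $\alpha_{d,k}$ vanishes off the integers. By orthogonality,
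\begin{equation}\label{split}
\frac1{q-1}\sum_{\psi\,(\mathrm{mod}\,q)}|G_\psi(x)|^2=\sum_\nu|\beta(\nu)|^2V\Big(\frac{\sqrt{\nu x}}{DT}\Big)^2+\mathcal O_q(x).
\end{equation}
The term $\mathcal O_q$ collects the pairs with $mr'^2\equiv m'r^2\ (\mathrm{mod}\ q)$ and $mr'^2\ne m'r^2$.

\emph{Step 2: the diagonal.}
Call an integer $m$ \emph{ordinary} if $q\nmid m$, $|b(m)|\le X^\eta$, and $p^2\nmid m$ for all $p\nmid P$. For such $m$, \eqref{bs} gives
\[
|\alpha_{d,k}(r^2m)|\le\frac{d\,\tau(k)\tau(r)^2}{r^2}\cdot\frac{|b(m)|}{m^{1/2}},
\]
with equality when $d=k=1$. Thus $|\beta(m)|\ge\frac12|b(m)|m^{-1/2}$ by \eqref{P}.

By Lemma~\ref{basic}, the sum
\[
\sum_m\frac{|b(m)|^2}mV\Big(\frac{\sqrt{mx}}{DT}\Big)^2
\]
tends to a constant $C_1>0$, uniformly in $x$ and $q$. By Remark~\ref{HB}, the $m$ with $q\mid m$ or $|b(m)|>X^\eta$ contribute $o(1)$. By \eqref{bs} and \eqref{P}, those divisible by some $p^2$ with $p\nmid P$ contribute at most $\frac12C_1+o(1)$. Hence the diagonal term in \eqref{split} is $\gg1$ for every $x\in[X,3X]$.

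\emph{Step 3: the off-diagonal.}
Split $\mathcal O_q$ into at most $X^{4\eta}$ pieces according to $(d,k,d',k')$. In one piece put $n_1=mr'^2$ and $n_2=m'r^2$. Both are $\asymp M_1:=(rr')^2M$, and the phase is
\[
\ee\Big(\frac{2\sqrt x\,(\sqrt{n_1}-\sqrt{n_2})}{rr'D}\Big).
\]
The coefficients are $\ll\cL dd'X^{2\eta}/M_1\le\cL X^{4\eta}/M_1$.

Integrate the square of the modulus of this piece against a smooth majorant of $[X,3X]$. After integration by parts in $\sqrt x$, only quadruples with
\[
|\sqrt{n_1}-\sqrt{n_2}-\sqrt{n_3}+\sqrt{n_4}|\le\Delta:=rr'RX^{\eta-1/2}
\]
matter. This condition does not involve $q$. Each quadruple also satisfies $q\mid n_1-n_2$ and $0<|n_1-n_2|\le X$. It therefore occurs for at most $2/\vep$ primes $q$.

Since $r,r'\le X^{3\eta}$, we have
\[
\Delta M_1^{3/2}=(rr')^4X^{\eta-\vep}\le X^{25\eta-\vep}\le1.
\]
By Lemma~\ref{RS}, there are $\ll\cL M_1^2$ quadruples. So the mean square of one piece, summed over $q$, is $\ll\cL X^{8\eta}$. Cauchy's inequality over the pieces gives
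\[
\sum_q\int_X^{3X}|\mathcal O_q(x)|^2\frac{\mathrm dx}x\ll\cL X^{16\eta}.
\]

There are $\gg X^{50\eta}/\log X$ primes $q$. We can therefore choose one for which \eqref{approx} holds and the last integral is $O(X^{-30\eta})$. By \eqref{Gsingle}, the two characters outside $\Psi_q$ contribute $O(\cL/q)$ to \eqref{split}, on average over $x$. Now \eqref{goal} follows from Step~2, \eqref{approx} and Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S1}

After rescaling by $n_0$, it is enough to treat $\{c(t)\}_{t\in\flat}$. The exceptional set shrinks as $h$ grows, so we may take $h=X^{1/3+2\vep}$ with $\vep$ small.

By Lemma~\ref{sieve},
\[
\sumb_{x<t\le x+h}c(t)=\sum_{d,k}\frac{\varsigma(d)\rho(k)}{d^{1/2}}\sum_{x<(dk)^2n\le x+h}\chi_d(n)c(n).
\]
By Lemma~\ref{basic}, the inner sum has root mean square $\ll(dh)^{1/2}(dk)^{-1}\log X$ over $x\in[X,2X]$. So the left side has root mean square $\ll h^{1/2}(\log X)^4$. Hence
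\begin{equation}\label{up}
\Big|\sumb_{x<t\le x+h}c(t)\Big|\le h^{1/2}X^\eta
\end{equation}
outside a set of measure $O(X^{1-\eta})$.

Let $\mathcal B$ be the exceptional set of Proposition~\ref{prop}. The $x$ for which $\mathcal B$ fills more than half of $(x,x+h]$ have measure $O(X^{1-\eta^2})$. For any other $x$, we integrate the bound of Proposition~\ref{prop} over
\[
[x+5X^\eta H,\ x+h-5X^\eta H]\setminus\mathcal B
\]
and obtain
\[
\sumb_{x<t\le x+h}|c(t)|\gg\frac h{X^\eta H}\,H^{1/2}=h^{1/2}X^{49\eta}.
\]
This exceeds the bound \eqref{up}. So $(x,x+h]$ contains a sign change for all $x\in[X,2X]$ outside a set of measure $O(X^{1-\eta^2})$. \qed

\section{Proof of Theorem \ref{thm2}}\label{S2}

Let $c_0(n)=c(n)$ if $n\equiv1\ (\mathrm{mod}\ P)$, and $c_0(n)=0$ otherwise. For $n\equiv1\ (\mathrm{mod}\ P)$ we have $n_0n\in\mathcal A$, so it suffices to treat $c_0$. These numbers are the normalized coefficients of a nonzero cusp form, and Lemma~\ref{basic} applies to them. With Lemma~\ref{fourth} and H\"older's inequality we get, for large $y$,
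\begin{equation}\label{L1}
\sum_{y<n\le2y}|c_0(n)|\gg y(\log y)^{-11/2}.
\end{equation}

We may assume that $h$ is large. Put
\[
\kappa=\frac h{2X},\qquad Z=h^{1/4},\qquad Y=\frac X{Z^2},\qquad H=\kappa Y=\frac{Z^2}2 .
\]
Let $I(y)=(y,(1+\kappa)y]$, so that $I(x)\subset(x,x+h]$ for $x\le2X$. Fix a smooth $W\ge0$, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$. Define
\[
A(y)=\sum_{\substack{n\in I(y)\\ Y/16\le n\le12Y}}|c_0(n)|,\qquad
S(x)=\sum_{p\equiv1\,(\mathrm{mod}\,P)}(\log p)\,W\Big(\frac pZ\Big)A\Big(\frac x{p^2}\Big).
\]
For $x\in[X,2X]$, the restriction on the size of $n$ is automatic in $S(x)$.

\begin{lemma}\label{spread}
We have $S(x)\gg ZH(\log X)^{-11/2}$ for all $x\in[X,2X]$ outside a set of measure $O(XZ^{-1/4}(\log X)^{13})$.
\end{lemma}

\begin{proof}
Let
\[
S_0(x)=\frac1{\varphi(P)}\int_0^\infty W\Big(\frac vZ\Big)A\Big(\frac x{v^2}\Big)\dd v .
\]
Each $n\in(x/(2Z^2),x/Z^2]$ is counted here with weight $\gg\kappa Z$. So \eqref{L1} gives $S_0(x)\gg ZH(\log X)^{-11/2}$ throughout $[X,2X]$.

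Write $\widehat A(t)=\int_0^\infty A(y)y^{-\ic t-1}\dd y$. The corresponding transform of $S-S_0$ is $\widehat A(t)\Theta(t)$, where
\[
\Theta(t)=\sum_{p\equiv1\,(\mathrm{mod}\,P)}(\log p)W\Big(\frac pZ\Big)p^{-2\ic t}-\frac1{\varphi(P)}\int_0^\infty W\Big(\frac vZ\Big)v^{-2\ic t}\dd v .
\]
By \cite{OA1}, no Dirichlet $L$-function vanishes in $\Re s>\frac78$. The explicit formula therefore gives $\Theta(t)\ll Z^{7/8}\log(2+|t|)$. We also have $\Theta(t)\ll Z$ trivially.

Next, $\widehat A(t)\ll Y/|t|$. Cauchy's inequality and Lemma~\ref{basic} give $\int_0^\infty A(y)^2\dd y/y\ll H^2$. Splitting Plancherel's formula at $|t|=X^2$, we find
\[
\int_0^\infty|S(x)-S_0(x)|^2\frac{\mathrm dx}x\ll Z^{7/4}H^2(\log X)^2 .
\]
Chebyshev's inequality completes the proof.
\end{proof}

For each prime $p$ in $S(x)$, choose $\sigma_p=\pm1$ with $\omega_p-\varsigma(p)\sigma_pp^{-1/2}\ne0$. By \eqref{hecke}, $c_0(p^2n)$ is a fixed nonzero multiple of $c_0(n)$ on the set where $\chi_p(n)=\sigma_p$.

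Suppose that $c_0$ has no sign change in $I(x)$, and put $y=x/p^2$. Then the $c_0(n)$ with $n\in I(y)$ and $\chi_p(n)=\sigma_p$ are all $\ge0$ or all $\le0$. We use the identity
\[
2\cdot\mathbf 1_{\chi_p(n)=\sigma_p}=1+\sigma_p\chi_p(n)-\mathbf 1_{p\mid n}.
\]
It shows that $A(y)\le2B_p(y)+C_p(y)+D_p(y)$, where
\begin{gather*}
B_p(y)=\Big|\sum_{\substack{n\in I(y)\\ \chi_p(n)=\sigma_p}}c_0(n)\Big|,\qquad
C_p(y)=\Big|\sum_{n\in I(y)}|c_0(n)|\chi_p(n)\Big|,\\
D_p(y)=\sum_{\substack{n\in I(y)\\ p\mid n}}|c_0(n)| .
\end{gather*}

We estimate the means of these quantities over $y\in[Y/16,8Y]$. The same identity and Lemma~\ref{basic} show that $B_p$ has mean
\[
\ll(ZH)^{1/2}(\log X)^2\ll HZ^{-1/2}(\log X)^2.
\]
The second logarithm allows for the varying length of $I(y)$, which we decompose dyadically. The multiplicative large sieve gives
\[
\sum_{p\le4Z}C_p(y)^2\ll(H+Z^2)\sum_{n\in I(y)}c_0(n)^2 ,
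\]
so $\sum_p(\log p)C_p$ has mean $\ll H(Z\log Z)^{1/2}$. Finally, $\sum_p(\log p)D_p$ has mean $\ll H\log X$.

Thus, on the set of $x\in[X,2X]$ with no sign change in $I(x)$, the integral of $S(x)$ is
\[
\ll XZ^{1/2}H(\log X)^2.
\]
By Lemma~\ref{spread}, that set has measure
\[
\ll XZ^{-1/4}(\log X)^{13}+XZ^{-1/2}(\log X)^{15/2}\ll Xh^{-1/16}(\log X)^{13}.
\]
This proves Theorem~\ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

We may assume that $h\le X$, and we keep the notation $c_0$ and $I(y)$ of Section~\ref{S2}.

The Shimura lift of $\f$ now belongs to an elliptic curve over $\mathbb Q$. By Waldspurger's theorem \cite{Wa}, this curve has a quadratic twist $E$ such that
\[
c(t)^2L(E,1)=c(1)^2L(E^{(t)},1)
\]
for all squarefree $t\equiv1\ (\mathrm{mod}\ P)$. The same theorem gives $L(E,1)\ne0$, because $c(1)\ne0$. All these twists $E^{(t)}$ have root number $+1$. By \cite{OA2,BT}, almost all quadratic twists of $E$ with root number $+1$ have nonzero central value. Therefore
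\begin{equation}\label{gold}
\#\{t\le y:\ t\in\flat,\ t\equiv1\ (\mathrm{mod}\ P),\ c(t)=0\}=o(y).
\end{equation}

Fix $K\ge2$. For some $Z\ge100$ there are distinct primes $p_1,\dots,p_K\in[Z,2Z]$ with
\[
p_i\equiv1\ (\mathrm{mod}\ P),\qquad \tfrac14\le\omega_{p_i}\le\tfrac12 .
\]
This follows from the Sato--Tate theorem in arithmetic progressions \cite{BLGHT}, or from Hecke's equidistribution theorem in the CM case. Let $n$ be prime to all the $p_i$, with $c_0(n)\ne0$. Then \eqref{hecke} shows that, for $i\ne j$,
\begin{equation}\label{signs}
\frac{c_0(p_i^2n)}{c_0(n)}>0,\qquad
\frac{c_0(p_i^2p_j^2n)}{c_0(n)}>0,\qquad
\frac{c_0(p_i^4n)}{c_0(n)}<0 .
\end{equation}

Let $P_1=Pp_1\cdots p_K\prod_{p\le K^2}p$. Call $y$ \emph{regular} if each of the intervals
\[
I(y),\ I(y/p_1^2),\ \dots,\ I(y/p_K^2)
\]
contains an $n\equiv1\ (\mathrm{mod}\ P_1)$ with $c_0(n)\ne0$.

In this progression, the integers which are not squarefree have relative upper density at most $K^{-2}$. By \eqref{gold}, the same is true of those with $c_0(n)=0$. Let $y$ range over $\mathcal Y=[X/(4Z^2),2X/Z^2]$. Since $h\to\infty$, the $K+1$ intervals are eventually longer than $P_1$. Looking at the first term of the progression in each, we see that the irregular $y\in\mathcal Y$ have measure $O(1/K)+o(1)$ with respect to $\mathrm dy/y$.

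Let $y$ be regular, and suppose that $c_0$ has no sign change in $I(p_i^2y)$. Take $n\in I(y)$ and $n'\in I(y/p_i^2)$ as in the definition. Both $p_i^2n$ and $p_i^4n'$ lie in $I(p_i^2y)$, so \eqref{signs} forces $c_0(n)c_0(n')<0$. For $j\ne i$, the interval $I(p_j^2y)$ contains $p_j^2n$ and $p_i^2p_j^2n'$. By \eqref{signs}, $c_0$ takes opposite signs at these two integers.

Let $\mathcal B$ be the set of $x\in[X,2X]$ with no sign change in $I(x)$. We have shown that, for regular $y$, at most one of the points $p_i^2y$ lies in $\mathcal B$. Hence
\[
K\int_{\mathcal B}\frac{\mathrm dx}x=\int_{\mathcal Y}\#\{i:\ p_i^2y\in\mathcal B\}\,\frac{\mathrm dy}y\ll1
\]
for all large $X$, with an absolute implied constant. Since $K$ is arbitrary, $\mathcal B$ has measure $o(X)$. \qed

\begin{thebibliography}{99}

\bibitem{BLGHT} T. Barnet-Lamb, D. Geraghty, M. Harris \& R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

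\bibitem{BHM} V. Blomer, G. Harcos \& P. Michel, \emph{A Burgess-like subconvex bound for twisted $L$-functions} (Appendix 2 by Z. Mao), Forum Math. \textbf{19} (2007), 61--105.

\bibitem{BK} J. H. Bruinier \& W. Kohnen, \emph{Sign changes of coefficients of half integral weight modular forms}, in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 57--65.

\bibitem{BT} A. Burungale \& Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.

\bibitem{Ci} B. A. Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem{DS} S. Das \& A. Sarkar, \emph{Statistics of fundamental Fourier coefficients of cusp forms}, arXiv:2611.30687.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{Iv} A. Ivi\'c, \emph{On the divisor function and the Riemann zeta-function in short intervals}, Ramanujan J. \textbf{19} (2009), 207--224.

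\bibitem{IK} H. Iwaniec \& E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{JLS} J. J\"a\"asaari, S. Lester \& A. Saha, \emph{On fundamental Fourier coefficients of Siegel cusp forms of degree 2}, arXiv:2012.09563.

\bibitem{JLLRW} Y.-J. Jiang, Y.-K. Lau, G.-S. L\"u, E. Royer \& J. Wu, \emph{Sign changes of Fourier coefficients of modular forms of half integral weight, 2}, arXiv:1602.08922.

\bibitem{JLT} Y. Jiang, Y.-K. Lau \& Z. Tang, \emph{The quadratic large sieve on dyadic intervals}, arXiv:2612.48721.

\bibitem{LR} S. Lester \& M. Radziwi\l\l, \emph{Signs of Fourier coefficients of half-integral weight modular forms}, Math. Ann. \textbf{379} (2021), 1553--1604.

\bibitem{MR1} K. Matom\"aki \& M. Radziwi\l\l, \emph{Sign changes of Hecke eigenvalues}, Geom. Funct. Anal. \textbf{25} (2015), 1937--1955.

\bibitem{MR2} K. Matom\"aki \& M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

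\bibitem{OA1} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, September 2026, github.com/openai/math.

\bibitem{RS} O. Robert \& P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. reine angew. Math. \textbf{591} (2006), 1--20.

\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Wa} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

\end{thebibliography}

\end{document}
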